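\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\A}{\cat{A}}
\newcommand{\B}{\cat{B}}
\newcommand{\C}{\cat{C}}
\newcommand{\K}{\cat{K}}
\newcommand{\LL}{\cat{L}}
\newcommand{\M}{\cat{M}}
\newcommand{\refl}{\cat{R}}
\newcommand{\IEnv}{\cat{I}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\FinVect}{\mathbf{FinVect}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\from}{\colon}
\newcommand{\iso}{\cong}
\newcommand{\eqv}{\simeq}
\newcommand{\sub}{\subseteq}
\newcommand{\pts}{N_\bullet}
\newcommand{\copts}{N^\bullet}
\newcommand{\ulim}[1]{\lim\nolimits_{#1}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
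\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Minimal completions of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An ordered set has exactly one minimal completion, that of Dedekind and
MacNeille. A small category may have many, and its reflexive completion is
their intersection. We show that uniqueness fails as badly as possible:
every small category that is not a preorder has a proper class of minimal
completions, if and only if there is a proper class of measurable
cardinals. For finite categories, one measurable cardinal is necessary and
sufficient; without it, there is a $16$-element monoid with exactly two
minimal completions. With no large cardinal hypothesis, we prove that minimal
completions cannot be chosen self-dually, that every nontrivial finite group
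has a proper class of them but none of the kind sought by Lambek, and that
the category of finite sets has exactly one of Lambek's kind, namely, the
category of sets.
\end{abstract}

\tableofcontents

\section{Introduction}

What is the smallest complete category containing a given one? For ordered
sets, the answer is classical. The Dedekind--MacNeille completion of a poset
$A$ embeds in every complete lattice containing $A$. Its construction is
self-dual, and each of its elements is both a join and a meet of elements
of~$A$.

The same construction makes sense for a small category $\A$. Upper and lower
bounds are replaced by the Isbell conjugacy adjunction
\[
[\A^\op, \Set] \rightleftarrows [\A, \Set]^\op,
\]
and cuts by the functors canonically isomorphic to their double conjugate.
The result is the \emph{reflexive completion} $\refl(\A)$, defined by
Isbell~\cite{IsbeAS} and studied by Avery and Leinster~\cite{AL}. But it is
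seldom complete. In general, its only limits are absolute limits and a
terminal object (\cite{AL}, Theorem~11.6).

One can instead start from above. Every completion of $\A$ contains a
\emph{minimal} completion, one that cannot be cut down any further. For a
poset, this procedure always arrives at the same place. For a category, it
need not: both sets and Stone spaces form minimal completions of the category
of finite sets. Each minimal completion has a claim to be called the
Dedekind--MacNeille completion of $\A$, and the question is how many
claimants there are.

The answer turns out to depend on set theory, even when $\A$ is finite. Here
are the numbers of minimal completions in some sample cases.
\begin{center}
\begin{tabular}{lll}
 & no measurable & two or more \\
 & cardinals & measurable cardinals \\
\hline
any preorder & $1$ & $1$ \\
countable sets & $1$ & proper class \\
monoid of $2 \times 2$ matrices over $\mathbb{F}_2$ & $2$ & proper class \\
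any nontrivial finite group & proper class & proper class
\end{tabular}
\end{center}
Our main theorem says that the last column shows the general pattern. Given
enough measurable cardinals, \emph{every small category is either a preorder
or has a proper class of minimal completions}. Conversely, this dichotomy
implies that the measurable cardinals form a proper class.

\paragraph*{Content of the paper}
Sections~\ref{sec:min} and~\ref{sec:eg} give the definition and examples.
Section~\ref{sec:env} places all the minimal completions of $\A$ inside one
category, where they form a lattice and have intersection $\refl(\A)$. So
although the reflexive completion need not be a completion, it is exactly
the part that all completions have in common.

The counting begins in Section~\ref{sec:dense}, with the following principle:
if $\A$ has only a set of minimal completions, then each of them has a small
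dense subcategory and a small codense subcategory. To obtain a proper class
of minimal completions, it is therefore enough to find a single badly behaved
one. This is done in Section~\ref{sec:meas}, which contains the main results
(Theorems~\ref{thm:main} and~\ref{thm:pcm}).

Section~\ref{sec:two} classifies the minimal completions of a monoid of
matrices in the absence of measurable cardinals. This shows that the
dichotomy for finite categories is equivalent to the existence of one
measurable cardinal (Theorem~\ref{thm:finite}). It also shows,
unconditionally, that there is no self-dual way of choosing minimal
completions (Corollary~\ref{cor:self-dual}).

Lambek~\cite{Lamb} asked for a completion in which every object is both a
limit and a colimit of objects of $\A$. Isbell~\cite{IsbeSSC} showed that the
cyclic group of order $4$ has none. In Section~\ref{sec:lambek}, we prove
that no nontrivial finite group has one, and that the category of finite sets
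has exactly one. In this sense, sets stand to finite sets as the extended
reals stand to the rationals.

\paragraph*{Relationship to earlier work}
The closest work is Isbell's theory of normal
completions~\cite{IsbeSC,IsbeNC}. The idea of cutting a completion down, and
that of representing the result in what is now called the Isbell envelope,
are his. Sections~\ref{sec:min}--\ref{sec:env} are a self-contained
development of those ideas, and we claim no priority for the formal results
there. We have not been able to consult the text of~\cite{IsbeNC}, so cannot
exclude that some of our examples also appear in it. To our knowledge, the
theorems of Sections~\ref{sec:dense}--\ref{sec:lambek} are new.

That measurable cardinals govern codensity in $\Set$ was also discovered by
Isbell~\cite{IsbeAS}, and we use his theorem for one implication in
Theorem~\ref{thm:pcm}. For ultrafilters as natural operations, see Kennison
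and Gildenhuys~\cite{KG} and Leinster~\cite{Lein}. Pavlovic and
Hughes~\cite{PH} respond to Isbell's counterexample in a different way, by
changing the notions of limit and colimit. We keep the usual ones.

\paragraph*{Conventions}
Categories are locally small, limits and colimits are small, and
subcategories are full. Throughout, $\A$ is a small (or essentially small)
category. We say that $\C$ \demph{contains} $\A$ if it is equipped with a full
and faithful functor from $\A$, which we treat as an inclusion. A functor
\demph{under $\A$} is one commuting with the inclusions up to isomorphism.
Powers and copowers are written as $a^I$ and $I \cdot a$.

Completions are counted up to equivalence under $\A$. There is \demph{only a
set} of minimal completions if some set-indexed family includes all of them,
and a \demph{proper class} otherwise. Measurable cardinals are uncountable.

\section{Minimal completions}
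\label{sec:min}

Here we characterize the minimal completions and give a method for
constructing them.

\begin{defn}
A \demph{completion} of $\A$ is a complete, cocomplete, well-powered and
co-well-powered category $\K$ containing $\A$. It is \demph{minimal} if
whenever $\A \sub \K' \sub \K$ and $\K'$ is a completion, the inclusion $\K'
\to \K$ is an equivalence.
\end{defn}

The subcategory $\K'$ is not assumed to be closed under limits or colimits.
The conditions on subobjects and quotients take the place of the strengthened
notion of completeness used in~\cite{IsbeSC}.

Let $\C$ contain $\A$. A \demph{point} of $Z \in \C$ is a map $a \to Z$ with $a
\in \A$, and a \demph{copoint} is a map $Z \to a$. They define the two nerve
functors
\[
\pts \from \C \to [\A^\op, \Set],
\qquad
\copts \from \C \to [\A, \Set]^\op.
\]
Thus, $\pts$ is conservative when every map that is bijective on points is
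invertible. The \demph{limit closure} of $\A$ in a complete category is the
smallest subcategory containing $\A$ and closed under limits, and dually.

\begin{lemma}
\label{lemma:cons}
Let $\C$ be a complete category containing $\A$. If $\pts$ is conservative
then $\pts$ is faithful and $\C$ is well-powered.
\end{lemma}

\begin{proof}
If two parallel maps agree on points then their equalizer is bijective on
points, hence invertible. If two subobjects of an object contain the same
points then, similarly, both are equal to their intersection.
\end{proof}

\begin{lemma}
\label{lemma:closure}
Let $\LL$ be the limit closure of $\A$ in a complete, well-powered category
$\C$. Then $\LL$ is a completion of $\A$ on which $\copts$ is conservative,
and every limit-preserving functor out of $\LL$ has a left adjoint.
\end{lemma}

\begin{proof}
Let $f$ be a map in $\LL$ that is bijective on copoints. The objects $Z$ for
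which $\C(f, Z)$ is bijective include those of $\A$ and are closed under
limits. So they include all objects of $\LL$, and $f$ is invertible.

In the same way, the copoints of each object of $\LL$ are jointly monic; that
is, $\A$ cogenerates $\LL$. Being closed under limits in $\C$, the category
$\LL$ is complete and well-powered. The special adjoint functor theorem
(\cite{MacL}, Section~V.8) now gives the last assertion. Applied to diagonal
functors, it shows that $\LL$ is cocomplete. Finally, $\LL$ is
co-well-powered by the dual of Lemma~\ref{lemma:cons}.
\end{proof}

\begin{propn}
\label{propn:min}
The following conditions on a complete and cocomplete category $\K$
containing $\A$ are equivalent:
\begin{enumerate}
\item $\K$ is a minimal completion;
\item $\K$ is both the limit closure and the colimit closure of $\A$;
\item $\pts$ and $\copts$ are both conservative.
\end{enumerate}
If they hold and $\A \sub \K' \sub \K$, then the inclusion $\K' \to \K$
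preserves limits and colimits, and is an equivalence if $\K'$ is complete.
\end{propn}

\begin{proof}
Lemma~\ref{lemma:closure} and its dual give (i)$\Rightarrow$(ii). The first
paragraph of its proof, with its dual, gives (ii)$\Rightarrow$(iii).

Assume~(iii). Then $\K$ is a completion, by Lemma~\ref{lemma:cons} and its
dual. The limit closure of $\A$ is reflective in $\K$, by
Lemma~\ref{lemma:closure}. Each unit map of the reflection is bijective on
copoints, hence invertible, so the limit closure is all of $\K$.

Now let $\A \sub \K' \sub \K$. If a diagram has a limit in $\K'$, the
comparison map to its limit in $\K$ is bijective on points, hence invertible.
So the inclusion preserves limits, and dually, colimits. If $\K'$ is complete
then its essential image is closed under limits and is therefore all of $\K$.
This proves both~(i) and the final statement.
\end{proof}

In a minimal completion, then, two points of an object are equal if they have
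the same composites with all copoints, and dually. We use this constantly.

\begin{cor}
\label{cor:construct}
Let $\LL$ be the limit closure of $\A$ in a complete, well-powered category.
Then $\LL$ contains a minimal completion of $\A$. If $\pts$ is conservative on
$\LL$ then $\LL$ is itself a minimal completion.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:closure} and its dual, the colimit closure of $\A$ in
$\LL$ is a completion on which both nerves are conservative. Both statements
now follow from Proposition~\ref{propn:min}.
\end{proof}

\section{Examples of minimal completion}
\label{sec:eg}

\begin{example}
The Dedekind--MacNeille completion of a preorder is a minimal completion, by
Proposition~\ref{propn:min}(ii).
\end{example}

\begin{example}
\label{eg:extremes}
Write $\LL(\A)$ for the limit closure of the representables in $[\A^\op,
\Set]$. By Corollary~\ref{cor:construct}, it is a minimal completion. Dually,
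so is $\LL(\A^\op)^\op \sub [\A, \Set]^\op$.
\end{example}

\begin{example}
Both $\Set$ and the category of Stone spaces are minimal completions of
$\FinSet$. In either category, a map is invertible if it is bijective, and
also if it induces a bijection between the sets of maps into~$2$.
\end{example}

\begin{example}
\label{eg:matrices}
Let $k$ be a field, and let $\M$ be the multiplicative monoid of $2 \times 2$
matrices over $k$. It is the subcategory of $\Vect$ with the single object
$k^2$. The points and copoints of a vector space $V$ form the sets $V^2$ and
$(V^*)^2$, so $\Vect$ is a minimal completion of $\M$. Since transposition is
an isomorphism $\M \iso \M^\op$, so is $\Vect^\op$.
\end{example}

The next example is the one on which the main theorem rests. Call an infinite
cardinal $\kappa$ \demph{$\A$-measurable} if it carries a $\kappa$-complete
nonprincipal ultrafilter and every hom-set of $\A$ has cardinality less than
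$\kappa$. Such a cardinal is either measurable or $\omega$, and $\omega$ is
$\A$-measurable exactly when the hom-sets of $\A$ are finite.

\begin{example}
\label{eg:KU}
Let $\kappa$ be $\A$-measurable, with ultrafilter $U$. A family $(f_i)_{i <
\kappa}$ in a hom-set of $\A$ is constant on some member of $U$. We write
$\ulim{U} f_i$ for its value there. This operation commutes with composition
on both sides.

Let $\C_U$ be the category of functors $X \from \A^\op \to \Set$ equipped with
a natural transformation $\ell \from X^\kappa \to X$, the maps being the
transformations that preserve $\ell$. It is complete and well-powered, with
limits computed as in $[\A^\op, \Set]$. It contains $\A$, as the
representables with $\ell = \ulim{U}$. Let $\K_U$ be the limit closure of $\A$
in $\C_U$.

The canonical function $\C_U(a, X) \to X(a)$ is bijective when $X \in \A$, and
both sides preserve limits in $X$, so it is bijective for all $X \in \K_U$.
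Hence $\pts$ on $\K_U$ is the forgetful functor, which is conservative. By
Corollary~\ref{cor:construct}, $\K_U$ is a minimal completion.

For $X \in \K_U$, points $x_i \in X(a)$ and a copoint $y$ of $X$, we have
\begin{equation}
\label{eq:ell}
y \circ \ell\bigl((x_i)_{i < \kappa}\bigr) = \ulim{U} (y \circ x_i).
\end{equation}
In particular, if $\{ i : x_i = x \} \in U$ then $\ell((x_i)) = x$.
\end{example}

\section{Minimal completions and the reflexive completion}
\label{sec:env}

To compare minimal completions, we embed them all into the \demph{Isbell
envelope} $\IEnv(\A)$ (\cite{IsbeSC}; see also Garner~\cite{Garn}). An object
of $\IEnv(\A)$ consists of functors $X \from \A^\op \to \Set$ and $Y \from \A
\to \Set$ with a natural pairing $\chi \from X(a) \times Y(b) \to \A(a, b)$. A
map $(X, Y, \chi) \to (X', Y', \chi')$ consists of transformations $\phi \from X
\to X'$ and $\psi \from Y' \to Y$ such that $\chi'(\phi x, y') = \chi(x, \psi
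y')$.

The conjugates of $X$ and $Y$ are given by
\[
X^\vee(a) = [\A^\op, \Set](X, \A(-, a)),
\qquad
Y^\vee(a) = [\A, \Set](Y, \A(a, -)).
\]
The categories $[\A^\op, \Set]$ and $[\A, \Set]^\op$ embed into $\IEnv(\A)$ as
the pairs $(X, X^\vee)$ and $(Y^\vee, Y)$, with evaluation as the pairing. The
intersection of their essential images is $\refl(\A)$ (\cite{AL},
Section~12).

\begin{propn}
\label{propn:env}
For a minimal completion $\K$, the functor $\K \to \IEnv(\A)$ sending $Z$ to
$(\pts Z, \copts Z)$, paired by composition, is full and faithful.
\end{propn}

\begin{proof}
It is faithful by Lemma~\ref{lemma:cons}. Let $(\phi, \psi)$ be a map from the
image of $Z$ to the image of $Z'$. Form the product $P = \prod b$ over all
copoints $y' \from Z' \to b$. Define $m \from Z' \to P$ and $v \from Z \to P$ to
have components $y'$ and $\psi(y')$, respectively. Then $m$ is monic, and $v x
= m \phi(x)$ for each point $x$ of $Z$. So the pullback of $m$ along $v$ is
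bijective on points, hence invertible. It follows that $v = mf$ for some $f
\from Z \to Z'$, and then $fx = \phi(x)$ and $y'f = \psi(y')$.
\end{proof}

From now on, we identify each minimal completion with its essential image in
$\IEnv(\A)$. A full and faithful functor under $\A$ leaves points and copoints
unchanged, so two minimal completions are equivalent under $\A$ if and only if
they are equal. By minimality,
\begin{equation}
\label{eq:antichain}
\K \sub \K' \ \Longrightarrow\ \K = \K'.
\end{equation}

\begin{thm}
\label{thm:intersection}
The reflexive completion $\refl(\A)$ is the intersection of all minimal
completions of $\A$.
\end{thm}

\begin{proof}
The intersection of the two minimal completions in Example~\ref{eg:extremes}
lies in $\refl(\A)$. Conversely, let $\K$ be a minimal completion and let $Y
\from \A \to \Set$ be reflexive. Let $Z$ be the limit of the inclusion $\A \to
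\K$ weighted by $Y$, so that $\pts Z \iso Y^\vee$. The limit cone and the
pairing give maps
\[
Y \to \copts Z \to (\pts Z)^\vee \iso Y^{\vee\vee}
\]
whose composite is the canonical isomorphism. The second map is injective, as
$\pts$ is faithful. Hence both are invertible, and $(Y^\vee, Y) \in \K$.
\end{proof}

A \demph{least completion} of $\A$ is one that admits a full and faithful
functor under $\A$ into every completion.

\begin{cor}
\label{cor:least}
The following are equivalent:
\begin{enumerate}
\item $\A$ has a least completion;
\item $\A$ has exactly one minimal completion;
\item $\refl(\A)$ is complete.
\end{enumerate}
In that case, the least completion is $\refl(\A)$.
\end{cor}

\begin{proof}
A least completion is equivalent to every minimal one, and every completion
contains a minimal one by Corollary~\ref{cor:construct}. This gives
(i)$\Leftrightarrow$(ii). Theorem~\ref{thm:intersection} gives
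(ii)$\Rightarrow$(iii), and together with the last part of
Proposition~\ref{propn:min}, it gives the converse.
\end{proof}

Although no minimal completion contains another, they are naturally ordered.
The following result is not needed later, but it describes the structure
whose size we will be measuring. Write $\K \leq \K'$ if there is a
limit-preserving functor $\K' \to \K$ under $\A$.

\begin{propn}
The relation $\leq$ is a partial order on the minimal completions of $\A$, in
which every set-indexed family has a join and a meet. The bottom and top
elements are $\LL(\A)$ and $\LL(\A^\op)^\op$.
\end{propn}

\begin{proof}
Let $R \from \K' \to \K$ be a limit-preserving functor under $\A$. The function
$\K'(a, Z) \to \K(a, RZ)$ is bijective for $Z \in \A$, hence for all $Z \in
\K'$. So the left adjoint of $R$ provided by Lemma~\ref{lemma:closure} is also
under $\A$. It follows that taking opposites reverses the relation $\leq$.

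Moreover, $R$ gives a map $RZ \to Z$ in $\IEnv(\A)$ that is bijective on points
and acts on copoints by $y \mapsto Ry$. This action is injective, since a
copoint is determined by its effect on points. Suppose that there is also a
limit-preserving $R' \from \K \to \K'$ under $\A$. Then the composite $R'RZ \to
RZ \to Z$ lies in $\K'$ and is bijective on points, so is invertible. Both
factors are therefore bijective on copoints, giving $Z \iso RZ$. Hence $\K'
\sub \K$, and $\leq$ is antisymmetric by~\eqref{eq:antichain}.

Given minimal completions $\K_i$, let $\C$ be the category of functors $X \from
\A^\op \to \Set$ equipped with objects $Z_i \in \K_i$ and isomorphisms $\pts Z_i
\iso X$. It is complete and contains $\A$, and its nerve $\pts$ is the
projection to $X$, which is conservative. By Lemma~\ref{lemma:cons} and
Corollary~\ref{cor:construct}, the limit closure $\K$ of $\A$ in $\C$ is a
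minimal completion. The projections show that $\K_i \leq \K$. If $\K_i \leq \K'$
for all $i$ then the functors $\K' \to \K_i$ combine into a limit-preserving
functor $\K' \to \C$ under $\A$, whose image lies in $\K$. So $\K$ is the join.
The empty join is $\LL(\A)$, and the rest follows by duality.
\end{proof}

\section{Small dense subcategories}
\label{sec:dense}

Recall that a small subcategory $\B \sub \K$ is \demph{dense} if the functor
$\K \to [\B^\op, \Set]$ is full and faithful, and \demph{codense} if the dual
condition holds. Both properties pass to larger subcategories (\cite{AL},
Section~7). We show that every minimal completion can be approximated by ones
with a small dense subcategory.

\begin{lemma}
\label{lemma:approx}
Every set of objects of a minimal completion $\K$ is contained in some minimal
completion that has a small dense subcategory.
\end{lemma}

\begin{proof}
Call a small subcategory $\B$ with $\A \sub \B \sub \K$ \emph{cellular} if its
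objects can be well-ordered in such a way that each one outside $\A$ is the
colimit in $\K$ of a diagram of earlier ones. A union of a set of cellular
subcategories is cellular: concatenate the well-orderings and delete
repetitions. Hence the objects belonging to some cellular subcategory are
closed under colimits. By Proposition~\ref{propn:min}, they are all the objects
of $\K$. So the given set lies in a cellular subcategory $\B$.

Let $H \from \K \to [\B^\op, \Set]$ be the functor $Z \mapsto \K(-, Z)$. On $\B$,
it is the Yoneda embedding. Let $\K_\B$ be the limit closure of $H\A$ in
$[\B^\op, \Set]$. Since $H$ preserves limits and $\K$ is the limit closure of
$\A$, the image of $H$ lies in $\K_\B$. In particular, $\K_\B$ contains all the
representables on $\B$, and they form a small dense subcategory.

For $a \in \A$, the functor $Ha$ sends the colimit cocones witnessing
cellularity to limit cones. Limits commute with limits, so every object of
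$\K_\B$ has the same property. By induction along the well-ordering, a map in
$\K_\B$ whose components at objects of $\A$ are bijective has all its
components bijective. Hence $\K_\B$ is a minimal completion, by
Corollary~\ref{cor:construct}. Finally, $H$ is full and faithful on $\B$, so
$\B \sub \K_\B$ as subcategories of $\IEnv(\A)$.
\end{proof}

\begin{thm}
\label{thm:bounded}
If $\A$ has only a set of minimal completions, then each of them has a small
dense subcategory and a small codense subcategory.
\end{thm}

\begin{proof}
Let $(\K_i)$ list the minimal completions, and let $\K$ be one of them. For each
$i$ such that $\K \not\sub \K_i$, choose an object $Z_i$ of $\K$ not in $\K_i$.
By Lemma~\ref{lemma:approx}, some $\K_j$ with a small dense subcategory contains
all the chosen objects. Then $Z_j$ cannot have been defined, so $\K \sub \K_j$,
and $\K = \K_j$ by~\eqref{eq:antichain}. The statement on codensity is dual,
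since the minimal completions of $\A^\op$ are the opposites of those of $\A$.
\end{proof}

\section{Completions and measurable cardinals}
\label{sec:meas}

For a category that is not a preorder, one $\A$-measurable cardinal destroys
uniqueness, and two produce a proper class of minimal completions. The first
statement is an instance of the double limit argument familiar from
Grothendieck's criterion for weak compactness~\cite{Grot}.

\begin{propn}
\label{propn:two}
If $\A$ is not a preorder and there is an $\A$-measurable cardinal, then $\A$
has no least completion. In particular, a category with finite hom-sets has a
least completion only if it is a preorder.
\end{propn}

\begin{proof}
Let $\kappa$ be $\A$-measurable, with ultrafilter $U$, and let $p, q \from a \to
b$ be distinct maps in $\A$. Suppose that $\A$ has a least completion, which is
then $\refl(\A)$. The operation $\ulim{U}$ is a natural transformation from
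$\copts(\kappa \cdot a) = \A(a, -)^\kappa$ to $\A(a, -)$. By reflexivity, it is
composition with a point $u \from a \to \kappa \cdot a$. Dually, there is a
copoint $v \from b^\kappa \to b$ that acts on points as $\ulim{U}$.

Define $m \from \kappa \cdot a \to b^\kappa$ by taking its component from the
$i$th summand to the $j$th factor to be $p$ if $i \leq j$, and $q$ otherwise.
Every final segment of $\kappa$ belongs to $U$. So all components of $mu$ are
$q$ and all components of $vm$ are $p$, giving $q = vmu = p$, a contradiction.
\end{proof}

For the second statement, we find an obstruction to codensity in the
completion $\K_U$ of Example~\ref{eg:KU}. Given an object $P$, elements $p, q
\in P(a)$ and ordinals $\alpha < \lambda$, define the \demph{step sequence}
$d_\alpha \in P(a)^\lambda$ by
\[
d_\alpha(\beta) =
\begin{cases}
p & \text{if } \beta < \alpha \\
q & \text{if } \beta \geq \alpha.
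\end{cases}
\]
As $\alpha$ increases, each coordinate of $d_\alpha$ eventually becomes $p$,
although the eventual value of each $d_\alpha$ is $q$. Codensity will force
the step sequences to have a limit, and no limit can reconcile these two
facts. The central step adapts the classical proof that a continuous real
function on $\omega_1$ is eventually constant.

\begin{lemma}
\label{lemma:chain}
Let $\kappa$ be $\A$-measurable, with ultrafilter $U$. Let $P \in \K_U$, and let
$p, q \in P(a)$ be distinct. Suppose that for each regular $\lambda > \kappa$,
there is a subobject $Z$ of $P^\lambda$ in $\K_U$ that contains all the step
sequences and whose elements are all eventually constant. Then $\K_U$ has no
small codense subcategory.
\end{lemma}

\begin{proof}
Suppose that $\B$ is a small codense subcategory. We may assume that $P \in \B$.
Choose a regular $\lambda > \kappa$ greater than the number of copoints of each
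object of $\B$, and take $Z$ as in the statement.

First, let $e \from Z \to P$ send each sequence to its eventual value. This is a
natural transformation. It preserves $\ell$, because $\ell$ is computed
coordinatewise and any $\kappa$ elements of $Z$ are all constant beyond a single
ordinal less than $\lambda$. So $e$ is a map in $\K_U$.

Second, let $\delta < \lambda$ have cofinality $\kappa$, and let $(\alpha_i)_{i <
\kappa}$ be strictly increasing with supremum $\delta$. For each $\beta$, we have
$d_{\alpha_i}(\beta) = d_\delta(\beta)$ for all sufficiently large $i$. Hence
$\ell((d_{\alpha_i})) = d_\delta$. By~\eqref{eq:ell}, every copoint $y$ of $Z$
satisfies
\begin{equation}
\label{eq:cts}
y d_\delta = \ulim{U} y d_{\alpha_i}.
\end{equation}

Third, we show that for each copoint $y$, the sequence $(y d_\alpha)_{\alpha <
\lambda}$ is eventually constant. For each $\delta$ of cofinality $\kappa$, there
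is some $\gamma(\delta) < \delta$ such that $y d_\alpha = y d_\delta$ whenever
$\gamma(\delta) < \alpha < \delta$. Indeed, we could otherwise choose
$(\alpha_i)$ as above with $y d_{\alpha_i} \neq y d_\delta$ for all $i$,
contradicting~\eqref{eq:cts}. The ordinals of cofinality $\kappa$ are stationary
in $\lambda$, so by Fodor's lemma (\cite{Jech}, Theorem~8.7), $\gamma$ takes a
constant value $\gamma_0$ on an unbounded set. Then $y d_\alpha$ is constant for
$\alpha > \gamma_0$.

Now let $g \from Z \to B$ with $B \in \B$. The points of $B$ are distinguished by
its copoints, of which there are fewer than $\lambda$. By the previous paragraph
and the regularity of $\lambda$, the sequence $(g d_\alpha)_{\alpha < \lambda}$ is
eventually constant. Call its eventual value $\xi(g) \from a \to B$. The
functions
\[
\xi \from \K_U(Z, B) \to \K_U(a, B)
\]
are natural in $B \in \B$. By codensity, there is some $z \in Z(a)$ such that
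$\xi(g) = gz$ for all $g$. Taking $g$ to be the projections $Z \to P$ shows that
every coordinate of $z$ is $p$. Taking $g = e$ shows that the eventual value of
$z$ is $q$. This is a contradiction.
\end{proof}

It remains to construct $Z$. The point of having a second ultrafilter is that
it supplies equations that force a sequence to be eventually constant.

\begin{thm}
\label{thm:main}
Let $\A$ be a small category that is not a preorder. If there are at least two
$\A$-measurable cardinals, then $\A$ has a proper class of minimal completions.
\end{thm}

\begin{proof}
Let $\kappa_0 < \kappa$ be $\A$-measurable, with ultrafilters $U_0$ and $U$, and
let $p, q \from a \to b$ be distinct maps in $\A$. By
Theorem~\ref{thm:bounded}, it suffices to verify the hypothesis of
Lemma~\ref{lemma:chain} for $P = b$ in $\K_U$. Let $\lambda > \kappa$ be regular.

For each strictly increasing function $s \from \kappa_0 \to \lambda$, define a
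natural transformation
\[
e_s \from \A(-, b)^\lambda \to \A(-, b),
\qquad
e_s(z) = \ulim{U_0} (z \circ s).
\]
We claim that $e_s$ preserves $\ell$. Take $z_i \in \A(c, b)^\lambda$ for $i <
\kappa$, and put $z = \ell((z_i))$. For each $\beta < \lambda$, the set $\{ i :
z_i(\beta) = z(\beta) \}$ belongs to $U$. Since $U$ is $\kappa$-complete and
$\kappa_0 < \kappa$, so does $\{ i : z_i \circ s = z \circ s \}$. Hence $e_s(z) =
\ulim{U} e_s(z_i)$, as claimed.

We can therefore form, in $\K_U$, the joint equalizer $Z \sub b^\lambda$ of all
pairs $(e_s, e_{s'})$ such that $\sup s = \sup s'$. The value $e_s(d_\alpha)$ is
$p$ if $\sup s \leq \alpha$ and $q$ otherwise, so $Z$ contains every step
sequence.

Finally, let $z \in \A(c, b)^\lambda$ be a sequence that is not eventually
constant. It takes fewer than $\lambda$ values and $\lambda$ is regular, so there
are two distinct values that each occur unboundedly often. Choosing occurrences
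of them alternately gives strictly increasing $s, s' \from \kappa_0 \to \lambda$
with the same supremum, such that $z \circ s$ and $z \circ s'$ are different
constants. So $z$ is not an element of $Z$.
\end{proof}

To see that large cardinals are really needed, we use a theorem of
Isbell~\cite{IsbeAS} (see also the appendix of~\cite{AR}): for an infinite
cardinal $\mu$, the sets of cardinality at most $\mu$ are codense in $\Set$ if
and only if no measurable cardinal is greater than $\mu$.

\begin{thm}
\label{thm:pcm}
The following are equivalent:
\begin{enumerate}
\item there is a proper class of measurable cardinals;
\item every small category is either a preorder or has a proper class of
minimal completions;
\item every small category with a least completion is a preorder.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and
Corollary~\ref{cor:least} gives (ii)$\Rightarrow$(iii). If~(i) fails, choose an
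infinite $\mu$ such that no measurable cardinal is greater than $\mu$, and let
$\A$ be the category of sets of cardinality at most $\mu$. Then $\A$ is dense and
codense in $\Set$. So $\Set$ is a minimal completion of $\A$, and by Theorem~8.4
of~\cite{AL}, it embeds fully into $\refl(\A)$ under $\A$. By
Theorem~\ref{thm:intersection}, $\refl(\A) \eqv \Set$. Thus, $\A$ has a least
completion but is not a preorder.
\end{proof}

For many categories with finite hom-sets, no large cardinal is required,
because an order relation can do the work of the second ultrafilter.

\begin{thm}
\label{thm:order}
Let $\A$ have finite hom-sets. Suppose that the closure of the representables
under finite limits in $[\A^\op, \Set]$ contains a functor $P$ and a subfunctor
$Q \sub P \times P$ such that $Q(c)$ is a partial order on $P(c)$ for all $c$, and
is not equality for some $c$. Then $\A$ has a proper class of minimal
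completions.
\end{thm}

\begin{proof}
Let $U$ be a nonprincipal ultrafilter on $\omega$. Every finite-valued functor on
$\A^\op$ becomes an object of $\C_U$ with $\ell = \ulim{U}$, and every natural
transformation between such functors preserves $\ell$. So $P$, $Q$ and the
inclusion $Q \to P \times P$ lie in $\K_U$.

Choose $p < q$ in some $P(a)$. For regular $\lambda > \omega$, let $Z \sub
P^\lambda$ consist of the weakly increasing sequences. It is an intersection of
pullbacks of $Q$, so lies in $\K_U$. It contains the step sequences, and its
elements are eventually constant because each poset $P(c)$ is finite. Now apply
Lemma~\ref{lemma:chain} and Theorem~\ref{thm:bounded}.
\end{proof}

\begin{example}
The category $\FinSet$ and the simplex category $\Delta$ each have a proper class
of minimal completions. Take $P$ to be represented by $\{0 < 1\}$, with the
pointwise order. Then $Q$ is represented by the three-element chain $\{00 < 01 <
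11\}$.
\end{example}

\begin{example}
\label{eg:groups}
Every nontrivial finite group $G$ has a proper class of minimal completions.
Indeed, each nonempty finite free $G$-set is a retract of a finite power of $G$.
Take $P = \{0, 1\} \times G$, with $(i, g) \leq (j, h)$ when $i \leq j$ and $g =
h$. Then $P$ and $Q$ are free, with two and three orbits. By contrast, the
intersection $\refl(G)$ of all these completions has at most four objects up to
isomorphism (\cite{AL}, Example~6.5).
\end{example}

\begin{remark}
We do not know whether a single \emph{uncountable} $\A$-measurable cardinal is
enough in Theorem~\ref{thm:main} when $\A$ has an infinite hom-set. The next
section shows that $\omega$ alone is not enough.
\end{remark}

\section{A monoid with two minimal completions}
\label{sec:two}

Fix a finite field $k$, and let $\M$ be the monoid of $2 \times 2$ matrices over
$k$ (Example~\ref{eg:matrices}). We will show that in any minimal completion of
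$\M$, either countable copowers behave as in $\Vect$ or countable powers behave
as in $\Vect^\op$. This needs two lemmas of linear algebra.

Call a linear functional on $k^I$ \demph{elementary} if it is a finite linear
combination of projections, and a linear map $k^J \to k^I$ elementary if all its
components are. For a function $\phi$ on $k^I$, write $\phi_i(x_i)$ for its value
at $(x_i)_{i \in I}$. Functions $\phi \from k^I \to k$ and $\psi \from k^J \to k$
\demph{commute} if
\[
\psi_j \bigl( \phi_i(m_{ij}) \bigr) = \phi_i \bigl( \psi_j(m_{ij}) \bigr)
\]
for every $I \times J$ matrix $m$. The same definition applies to operations on
any set.

\begin{lemma}
\label{lemma:fubini}
If two linear functionals on $k^\omega$ commute then at least one is elementary.
\end{lemma}

\begin{proof}
Let $\phi$ be a non-elementary functional, and write $e_n$ for the unit vectors.
We first find an elementary $h \from k^\omega \to k^\omega$ such that $\phi h(e_n) =
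0$ for all $n$ and $\phi h(1, 1, \ldots) = 1$. Put $E = \{ n : \phi(e_n) \neq 0
\}$. If $E$ is finite, then since $\phi$ is not elementary, there is some $x$
vanishing on $E$ with $\phi(x) = 1$. Take $h(t) = (t_n x_n)_n$. If $E = \{n_0 < n_1
< \cdots\}$ is infinite, put $u_r = e_{n_r}/\phi(e_{n_r})$ and take $h(t) = \sum_r
t_r (u_r - u_{r + 1})$. This sum is finite in each coordinate, and $h(1, 1, \ldots)
= u_0$.

Let $\psi$ be another non-elementary functional, with corresponding map $h'$.
Elementary functionals commute with all linear functionals, so if $\phi$ and $\psi$
commute then so do $\phi h$ and $\psi h'$. But let $m_{ij}$ be $1$ if $i \leq j$ and
$0$ otherwise. Applying $\phi h$ in the variable $i$ and then $\psi h'$ gives $0$,
whereas the other order gives $1$.
\end{proof}

The proof of the next lemma is {\L}o\'s's argument from the theory of slender
groups (see Chapter~III of~\cite{EM}).

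\begin{lemma}
\label{lemma:los}
Let $I$ be a set smaller than every measurable cardinal, and let $\phi$ be a linear
functional on $k^I$. If $\phi h$ is elementary for every elementary $h \from
k^\omega \to k^I$, then $\phi$ is elementary.
\end{lemma}

\begin{proof}
Let $x_0, x_1, \ldots \in k^I$ have disjoint supports. Applying the hypothesis to
$h(t) = \sum t_n x_n$ shows that $\phi(x_n) = 0$ for all but finitely many $n$, and
that $\phi(\sum x_n) = \sum \phi(x_n)$.

Call $J \sub I$ null if $\phi$ vanishes on all vectors supported in $J$. By the
previous paragraph, the null sets form a $\sigma$-ideal, and there is no infinite
family of disjoint non-null sets. So the Boolean algebra of subsets modulo null sets
is finite. Each of its atoms determines a countably complete ultrafilter on $I$,
which is principal by the assumption on $I$ (\cite{Jech}, Chapter~10). Hence the
complement of some finite set is null, and $\phi$ is elementary.
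\end{proof}

The monoid $\M$ is dense in $\Vect$. Indeed, let $V^2 \to V'^2$ be an
$\M$-equivariant function. Equivariance for $(v, w) \mapsto (v, 0)$ and $(v, w)
\mapsto (w, v)$ shows that it is $f \times f$ for some $f \from V \to V'$.
Equivariance for $(v, w) \mapsto (cv + c'w, 0)$ then shows that $f$ is linear. By
duality, $\M$ is both dense and codense in the category $\FinVect$ of
finite-dimensional spaces. Hence $\FinVect \sub \refl(\M)$, by Theorem~8.4
of~\cite{AL}.

Now let $\K$ be a minimal completion of $\M$. It contains $\FinVect$ by
Theorem~\ref{thm:intersection}, and the inclusion preserves finite products and
coproducts by Proposition~\ref{propn:min}. So for $Z \in \K$, the sets
\[
V(Z) = \K(k, Z), \qquad W(Z) = \K(Z, k)
\]
are vector spaces, paired bilinearly by composition. Since $\pts Z = V(Z)^2$ and
$\copts Z = W(Z)^2$, the functors $V$ and $W$ are conservative and the pairing is
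nondegenerate.

In particular, $W(I \cdot k) = k^I$, so $V(I \cdot k)$ can be identified with a space
$T_I$ of linear functionals on $k^I$. The coprojections correspond to the projections
of $k^I$. Dually, the maps into $k$ from the $J$th power of $k$ in $\K$ form a space
$S_J$ of linear functionals on $k^J$. An $I \times J$ matrix is a map $I \cdot k \to
k^J$ in $\K$, and associativity of the composite
\begin{equation}
\label{eq:assoc}
k \to I \cdot k \to k^J \to k
\end{equation}
says that every element of $T_I$ commutes with every element of $S_J$. Call $\K$
\demph{discrete} if all elements of $T_\omega$ are elementary, and \demph{compact} if
all elements of $S_\omega$ are.

\begin{propn}
\label{propn:dichotomy}
Every minimal completion of $\M$ is either discrete or compact, but not both. If there
is no measurable cardinal, then $\Vect$ is the only discrete one and $\Vect^\op$ is the
only compact one.
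\end{propn}

\begin{proof}
By Lemma~\ref{lemma:fubini}, a minimal completion $\K$ is discrete or compact. Passing
to $\K^\op$ exchanges the two conditions, so we may assume that $\K$ is discrete.

Every elementary $h \from k^\omega \to k^I$ is the image under $W$ of a map $I \cdot k
\to \omega \cdot k$, so $\phi h \in T_\omega$ for all $\phi \in T_I$. If $I$ is smaller
than every measurable cardinal, Lemma~\ref{lemma:los} now shows that the coprojections
form a basis of $V(I \cdot k)$. Hence if $V(Z)$ has a basis indexed by such a set $I$,
the induced map $I \cdot k \to Z$ is inverted by $V$ and is an isomorphism. In that case,
\begin{equation}
\label{eq:ff}
\K(Z, Z') \iso V(Z')^I \iso \Vect(V(Z), V(Z'))
\end{equation}
for all $Z' \in \K$.

Measurable cardinals are greater than $2^\omega$, so we can take $Z = k^\omega$ and $Z' =
k$. This shows that $S_\omega$ contains every linear functional, so $\K$ is not compact.
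If there is no measurable cardinal then~\eqref{eq:ff} holds for all $Z$, and every vector
space is isomorphic to some $V(I \cdot k)$. So $V \from \K \to \Vect$ is an equivalence
under $\M$.
\end{proof}

\begin{thm}
\label{thm:finite}
The following are equivalent:
\begin{enumerate}
\item there is a measurable cardinal;
\item every small category with finite hom-sets is either a preorder or has a proper
class of minimal completions;
\item the $16$-element monoid of $2 \times 2$ matrices over $\mathbb{F}_2$ has a minimal
completion other than $\Vect$ and $\Vect^\op$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\A$ has finite hom-sets then $\omega$ and all measurable cardinals are
$\A$-measurable, so Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). Trivially
(ii)$\Rightarrow$(iii), and Proposition~\ref{propn:dichotomy} gives
(iii)$\Rightarrow$(i).
\end{proof}

Faced with many minimal completions, one might hope to single out one that treats limits
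and colimits alike. This cannot be done, whatever cardinals exist.

\begin{cor}
\label{cor:self-dual}
There is no way to assign a minimal completion $\K(\A)$ to each finite category $\A$ so
that every isomorphism $\A \iso \B^\op$ extends to an equivalence $\K(\A) \eqv
\K(\B)^\op$.
\end{cor}

\begin{proof}
If transposition $\M \iso \M^\op$ extended to an equivalence $\K(\M) \eqv \K(\M)^\op$,
then $\K(\M)$ would be discrete if and only if it were compact. This contradicts
Proposition~\ref{propn:dichotomy}.
\end{proof}

\section{Lambek completions}
\label{sec:lambek}

In a minimal completion, each object is built from $\A$ by iterated limits, and also by
iterated colimits. Lambek~\cite{Lamb} asked for one step to suffice. A \demph{Lambek
completion} of $\A$ is a complete and cocomplete category containing $\A$ in which every
object is both the limit of a diagram in $\A$ and the colimit of a diagram in $\A$. By
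Proposition~\ref{propn:min}, it is a minimal completion. The results of this section
need no hypothesis on cardinals.

\begin{example}
The monoid $\M$ has no Lambek completion. In such a completion, each $V(Z)$ and $W(Z)$
would be a limit of finite groups, hence finite or uncountable. But by
Proposition~\ref{propn:dichotomy}, either $T_\omega$ or $S_\omega$ is countably infinite.
\end{example}

The same obstruction applies to groups, once one finds the linear algebra hidden in them.
For the cyclic group of order $4$, the following result is Isbell's~\cite{IsbeSSC}.

\begin{thm}
No nontrivial finite group has a Lambek completion.
\end{thm}

\begin{proof}
Let $G$ be a group of finite order $q \geq 2$, seen as a category with one object $a$,
and suppose that $\K$ is a Lambek completion. A diagram in $G$ that admits a cone is
isomorphic to a constant diagram. So every object of $\K$ with a point is a power $a^I$,
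and has $q^{|I|}$ points. Dually, every object with a copoint is a copower $J \cdot a$,
and has $q^{|J|}$ copoints.

First we count the copoints of $a^n$, for finite $n \geq 1$. Given points $x_1, \ldots,
x_r$ of $a^n$ with $r \geq 1$, let $Z_r \sub a^n$ be the joint equalizer of all pairs of
copoints that agree on $x_1, \ldots, x_r$. The number of points of $Z_r$ is a power of
$q$, and is at least $q$ since $G$ acts freely on them. Call the sequence
\emph{independent} if $x_{i + 1}$ is not a point of $Z_i$ for any $i < r$. Then $Z_r$ has
at least $q^r$ points. So a maximal independent sequence has length at most $n$, and a
copoint is determined by its values on such a sequence. Writing $a^n \iso m \cdot a$, we
deduce that $1 \leq m \leq n$. The dual argument gives $n \leq m$. Hence $a^n$ has exactly
$q^n$ copoints, and
\begin{equation}
\label{eq:interp}
\parbox{0.8\textwidth}{for every independent sequence of $n$ points of $a^n$, there is a
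unique copoint taking any prescribed values on them.}
\end{equation}

Next, identify each copoint of $a^J$ with the operation $G^J \to G$ that it induces on
points, and let $S$ be the class of all these operations. Dually, let $T$ consist of the
operations $G^I \to G$ induced on copoints by points of $I \cdot a$. Both classes contain
the projections and are closed under composition. As in~\eqref{eq:assoc}, every operation
in $S$ commutes with every operation in $T$.

Write $0$ for the identity of $G$, and let $h \neq 0$. The sequence $(0, 0), (0, h)$ is
independent, as is $(0, 0, 0), (0, 0, h), (0, h, h)$; in each case, pairs of projections
witness this. By~\eqref{eq:interp}, there is a ternary $s \in S$ taking the values $0, h,
0$ on the last three points. By uniqueness in the case $n = 2$,
\[
s(x, x, y) = y, \qquad s(x, y, y) = x.
\]
Dually, $T$ contains an operation $t$ satisfying the same equations. Commutation of $s$
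and $t$ on the matrix with rows $(x, y, y)$, $(y, y, y)$, $(y, y, z)$ gives $s = t$. Thus,
$s$ is a Mal'cev operation commuting with itself. As is well known~\cite{John}, it follows
that $x + y = s(x, 0, y)$ is an abelian group operation on the set $G$, with $s(x, y, z) =
x - y + z$. Every operation in $S$ or $T$ commutes with $s$, so is the sum of a constant
and an additive map, which we call its additive part. The additive parts of commuting
operations commute.

Let $k$ be the set of endomorphisms $u(0, -)$ of $(G, +)$, where $u \in S$ is binary and
$u(0, 0) = 0$. Since $S$ contains $s$ and is closed under composition, $k$ is a ring.
By~\eqref{eq:interp}, evaluation at any $h \neq 0$ is a bijection $k \to G$. So $k$ is a
finite ring without zero divisors, hence a field, and $G$ is one-dimensional over it. By
commutation, the additive part of each operation in $T$ is $k$-linear. In particular, the
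field of order $q$ defined dually from $T$ is contained in $k$, so equals $k$. Hence the
additive part of each operation in $S$ is also $k$-linear.

Finally, $\omega \cdot a$ has infinitely many points. Being a power of $a$, it therefore
has uncountably many. So the additive part of some $\omega$-ary operation in $T$ is a
non-elementary functional on $k^\omega$. Dually, the same is true of $S$. These two
functionals commute, contradicting Lemma~\ref{lemma:fubini}.
\end{proof}

We finish with a positive result. The category $\FinSet$ has a proper class of minimal
completions, and Lambek's condition selects exactly one. That $\Set$ satisfies the
condition is known; indeed, every set is a limit of three-element sets~\cite{ABCPR}. The
content of the theorem is uniqueness.

\begin{thm}
The category of sets is the unique Lambek completion of the category of finite sets.
\end{thm}

\begin{proof}
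Every set is a coproduct of singletons. Every infinite set underlies the one-point
compactification of a discrete space, so is a limit of finite sets. Hence $\Set$ is a
Lambek completion.

Let $\K$ be another. The inclusion of $\FinSet$ preserves finite limits and colimits, by
Proposition~\ref{propn:min}. So the left adjoint $F \from \Set \to \K$ of $\K(1, -)$, given
by $FI = I \cdot 1$, is a functor under $\FinSet$. It is essentially surjective, since it
preserves colimits. It remains to prove that the unit $I \to \K(1, FI)$ is bijective.

The maps $FI \to 2$ correspond to the subsets of $I$. Composition with a map $u \from 1
\to FI$ preserves the Boolean operations on them, so determines an ultrafilter on $I$.
Distinct maps $u$ determine distinct ultrafilters, as maps into $2$ distinguish the
elements of a finite set. The coprojections give the principal ultrafilters. So the unit
is injective, and we must show that no $u$ gives a nonprincipal ultrafilter $U$.

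Suppose that one does. Given maps $x_i \from 1 \to Z$ for $i \in I$, let $x' \from 1 \to Z$
be the composite of $u$ with the induced map $FI \to Z$. Then
\begin{equation}
\label{eq:ulim}
y x' = \ulim{U} y x_i \quad \text{for all } y \from Z \to 2.
\end{equation}
Take $Z$ to be the power $2^I$ in $\K$, and choose an isomorphism $Z \iso FJ$. The set $J$
is nonempty, since there is no map $1 \to \varnothing$. Choose $j \in J$, let $x \from 1
\to Z$ be the $j$th coprojection, and let $y \from Z \to 2$ correspond to $\{j\}$. Only one
ultrafilter contains $\{j\}$, so $x$ is the only map $1 \to Z$ on which $y$ takes the
value~$1$.

Regard $x$ as an $I$-indexed family of elements of $2$, and obtain $x_i$ from it by
changing the $i$th coordinate. Since $U$ is nonprincipal, equation~\eqref{eq:ulim} applied
to the projections gives $x' = x$. But $y x_i = 0$ for all $i$, so the same equation gives
$yx = 0$, a contradiction.
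\end{proof}

\end{document}
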